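\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{thmtools,thm-restate}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\eps}{\varepsilon}
\newcommand{\Lap}{\mathsf{Lap}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PPr}[1]{\mathbf{Pr}\left[#1\right]}
\newcommand{\countsketch}{\textsc{CountSketch}}
\newcommand{\counter}{\textsc{SignedCounter}}
\DeclareMathOperator{\clip}{clip}
\DeclareMathOperator*{\median}{median}
\DeclareMathOperator{\poly}{poly}

\title{Private $L_2$-Heavy Hitters over Sliding Windows from a Single Sketch}
\author{Claude}
\date{Autonomous unpublished manuscript}

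\begin{document}
\maketitle

\begin{abstract}
Statistics about users often have to be computed from recent records only, in small space, and without exposing any single record. Blocki, Lee, Mukherjee, and Zhou (ICLR 2023) studied $L_2$-heavy hitters under these three constraints. Their algorithm combines a smooth histogram, a separate sketch for each timestamp, and counters for the candidate items, and its analysis goes through smooth sensitivity.

In this paper, we give a short proof of their main theorem that uses none of these tools. We run one \countsketch{} and pass the updates of each bucket through a saturating buffer. Little overflows from the buffer, so the overflow is cheap to record, and the buffer never increases the $L_1$ distance between two inputs, so the record is easy to privatize. The only probabilistic inequalities needed are those of Markov and Chebyshev. The resulting algorithm has \emph{pure} differential privacy and uses $\calO(\alpha^{-4}\log^5 m)$ bits for threshold $\alpha$ and stream length $m$, regardless of the privacy parameter.
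\end{abstract}

\section{Introduction}
An organization that monitors a stream of user activity usually cares most about the latest events, and it may be obliged to disregard old ones. It can rarely afford to store the stream, and whatever it publishes should reveal little about any one event. The last requirement is formalized as follows. Two streams are \emph{neighboring} if they have the same length and disagree in one update.

\begin{definition}[Differential privacy~\cite{DMNS06}]
A randomized algorithm $\mathcal{A}$ is \emph{$(\eps,\delta)$-differentially private} if $\PPr{\mathcal{A}(\mathfrak{S})\in E}\le e^{\eps}\,\PPr{\mathcal{A}(\mathfrak{S}')\in E}+\delta$ for all neighboring streams $\mathfrak{S},\mathfrak{S}'$ and all events $E$. The case $\delta=0$ is called \emph{pure} differential privacy.
\end{definition}

\paragraph{The sliding window model.}
An algorithm reads updates $u_1,\ldots,u_T\in[n]$, knowing only an upper bound $m$ on $T$. It is then given a window parameter $W\le T$ and makes one release. Let $f_k$ count the occurrences of $k$ among the last $W$ updates, and let $L_2(f)=(\sum_k f_k^2)^{1/2}$. The task is to find the items with $f_k\ge\alpha L_2(f)$ and estimate their frequencies. We assume $n\le\poly(m)$, since space is measured in terms of $m$. Logarithms are natural unless a base is shown.

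\subsection{Our Contributions}
We give a self-contained proof of the following strengthened form of the main theorem of Blocki, Lee, Mukherjee, and Zhou~\cite[Theorem 1.2]{BLMZ23}.

\begin{restatable}{theorem}{thmmain}\label{thm:main}
Let $\alpha\in(0,1)$ and $c>0$, and put $r=\lceil c\log m+\log(2n+m)\rceil$. There is a one-pass algorithm with the following properties for every window parameter $W$ and every $\eps\ge\frac{300r}{\alpha\sqrt W}$.
\begin{enumerate}
\item (Privacy) It is $(\eps,0)$-differentially private.
\item (Heavy-hitters) With probability at least $1-m^{-c}$, its output list $\calL$ contains every $k$ with $f_k\ge\alpha L_2(f)$ and no $k$ with $f_k\le\frac{\alpha}{2}L_2(f)$.
\item (Accuracy) On the same event, its estimates satisfy $|\widetilde{f}_k-f_k|\le\frac{\alpha}{10}L_2(f)$ for all $k\in\calL$.
\item (Complexity) It takes $\calO\big(\frac{\log^5 m}{\alpha^4}\big)$ bits of space and $\calO\big(\log^2 m+\frac{\log m}{\alpha}\big)$ operations per update.
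\end{enumerate}
\end{restatable}

The theorem of \cite{BLMZ23} assumes $\eps>\frac{1000\log m}{\alpha^3\sqrt W}$. It asserts $(\eps,m^{-c})$-privacy, the same guarantee for $\calL$, error $\frac{\alpha}{4}L_2(f)$, space $\calO\big(\frac{\log^7m}{\alpha^6\eta^4}\big)$, and update time $\calO\big(\frac{\log^4m}{\alpha^3\eta^4}\big)$. Two details of that statement need correction before the results can be compared.

\paragraph{The constant $1000$.}
This constant has to grow with $c$: Appendix~\ref{app:lower} shows that the printed statement is false when $\alpha\le\frac12$ and $(c-1)\alpha^2>3000$. Theorem~\ref{thm:main} proves it for all $c$ and $\alpha$ with a constant that is linear in $c$, and with $\alpha$ in place of $\alpha^3$. Indeed, for $n\le m$, as assumed in the analysis of \cite{BLMZ23}, we have $300r\le300(c+1)\log m+630$. So for $m\ge600$, the printed hypothesis, with the constant $1000$ itself, implies ours whenever $(c+1)\alpha^2\le3$. This includes every $\alpha$ for $c\le2$, and $c=2$ is the exponent for which \cite{BLMZ23} calculate their failure probabilities. For $(c+1)\alpha^2>3$ we claim only the $c$-dependent constant.

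\paragraph{The parameter $\eta$.}
It is printed as $\max\{1,\eps\}$, which would make the space tend to zero as $\eps$ grows. The calculation in \cite{BLMZ23} corresponds to $\min\{1,\eps\}$. Our bounds do not involve $\eps$. They imply the bounds with the minimum for all $\eps$, and the bounds with the maximum for all $\eps\le\sqrt{(\log m)/\alpha}$, in particular for $\eps\le1$.

\subsection{Related Work}
\paragraph{Heavy hitters over sliding windows.}
The non-private algorithms of \cite{BGO14,BGLWZ18} launch sketches at data-dependent times and count the candidates that these sketches report; see \cite{FSW25} for sharper bounds. We instead keep an approximate history of each cell of one sketch, a design that appears in \cite{PGD12,WLYDW15}. Storing the times of regularly spaced arrivals is a standard way to count over a window~\cite{DGIM02,GT02,LT06}.

\paragraph{Private streaming algorithms.}
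The closest work is \cite{BLMZ23}, and we know of no other proof of its theorem. It follows the $L_1$ study of \cite{Upadhyay19} and builds on a black-box method for privatizing approximation algorithms~\cite{BGMZ23}; see also \cite{Tetek22}. Such methods run the underlying algorithm at an accuracy proportional to $\eps$, so their space grows as $\eps$ shrinks. The same holds for the recent framework of \cite{GTZ26}, which treats monotone statistics of insertion-only streams and also uses geometric scales with scale-dependent noise. Adding noise to the cells of \countsketch{} is analyzed in \cite{PT22,ZQRAEW22}. Epasto et al.~\cite{EMMMVZ23} do so under continual release, and extend their moment estimates to sliding windows.

\paragraph{Borrowed tools.}
Our buffer is the \emph{stop operator} of hysteresis theory~\cite{KP89}, whose contraction property is classical. The total size of its overflow is closely related to truncated variation~\cite{Loc13}. Lemma~\ref{lem:variation} is the Rademacher--Menshov argument for square variation~\cite{LL12}, and chaining arguments were applied to insertion-only sketches in \cite{BCIW16}. The way Lemma~\ref{lem:stable} handles random rounding followed by noise is that of \cite{ALP21}. Our contribution is to combine these tools into a window counter with low sensitivity. We prove everything we use about them.

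\subsection{Overview of Our Techniques}
If we could compute the \countsketch{} of the window exactly, we would add Laplace noise to it and be done. Each bucket sees a sequence in $\{-1,0,1\}$, so it suffices to approximate the window sum of such a sequence in a way that is insensitive to one update.

\paragraph{Canceling signs in a buffer.}
Counting the two signs separately is too expensive, because the counts can be of order $W$ while the permitted error is of order $\sqrt W$. We therefore let the signs cancel in a buffer with range $[-\Delta,\Delta]$ and count only what overflows. The overflow changes sign only after the input sum has moved by $2\Delta$. Random signs make this rare, so a short queue of timestamps, one per $\Delta$ units of overflow, describes the window.

\paragraph{Sensitivity without a failure event.}
For every choice of hash functions, a unit change in the input changes the overflow by at most one unit in total. A queue that is too short merely truncates a count, which cannot increase sensitivity. Thus the privacy proof never refers to the accuracy of the sketch.

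\paragraph{Choosing the scale.}
The right $\Delta$ is proportional to $\alpha L_2(f)$, which is unknown. We run all powers of two and add noise proportional to $\Delta$, so that the privacy costs form a geometric series. The noisy tables also estimate $L_2(f)$, and we answer from the coarsest one in which the signal exceeds the noise.

\subsection{Paper Organization}
Section~\ref{sec:prelims} fixes notation. Section~\ref{sec:counter} analyzes the counter, and Section~\ref{sec:hh} uses it to prove Theorem~\ref{thm:main}. Appendix~\ref{app:lower}, on which the proof does not depend, shows that the condition on $\eps$ is necessary up to a constant factor.

\section{Preliminaries}\label{sec:prelims}
We write $I=\{T-W+1,\ldots,T\}$ for the window and $F=L_2(f)^2$. Since $f$ consists of nonnegative integers with sum $W$, we have $W\le F\le W^2$. For a sequence $a$ and an interval $D$ of times, let $a(D)=\sum_{t\in D}a_t$. The \emph{square variation} of $a$ on the window is
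\[V(a)=\max\Big\{\sum_{i}a(D_i)^2\;:\;D_1,D_2,\ldots\text{ are disjoint subintervals of }I\Big\}.\]

\subsection{Differential Privacy}
The distribution $\Lap(\sigma)$ has density $\frac{1}{2\sigma}e^{-|z|/\sigma}$, variance $2\sigma^2$, and fourth moment $24\sigma^4$. Shifting it by $d$ changes its density by a factor of at most $e^{|d|/\sigma}$. Differential privacy is preserved by post-processing, and by averaging over randomness that is independent of the input~\cite{DR14}. A word has $\calO(\log(m/\alpha))$ bits. As in \cite{BLMZ23}, a Laplace sample is treated as one word; we draw such samples only at query time.

\subsection{Norm Estimation and Heavy Hitters}
A \emph{row} of \countsketch{}~\cite{CCF04} consists of independent hash functions $h:[n]\to[b]$ and $s:[n]\to\{-1,1\}$. Distinct items collide under $h$ with probability at most $1/b$, and the signs $s(k)$ are uniform and $4$-wise independent. Standard constructions take $\calO(1)$ words and $\calO(1)$ evaluation time. The \emph{input of bucket $v$} is the sequence $a^v$ with $a^v_t=s(u_t)$ if $h(u_t)=v$, and $a^v_t=0$ otherwise.

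The usual variance bounds~\cite{AMS99,CCF04} extend to a noisy row, with the noise acting as extra mass $N$.

\begin{fact}\label{fact:row}
Let $x_v=a^v(I)$, and let $Z\in\mathbb{R}^b$ have independent $\Lap(\sigma)$ entries. Put $N=2b\sigma^2$ and $G=F+N$. Then $s(k)(x+Z)_{h(k)}$ has mean $f_k$ and variance at most $G/b$, and $\|x+Z\|_2^2$ has mean $G$ and variance at most $5G^2/b$.
\end{fact}
\begin{proof}
The first quantity is $f_k+\sum_{l\ne k}s(k)s(l)f_l\mathbf{1}[h(l)=h(k)]+s(k)Z_{h(k)}$. The terms after $f_k$ are centered and uncorrelated, with total variance at most $F/b+2\sigma^2=G/b$. The second quantity is
\[F+2\sum_{k<l}s(k)s(l)f_kf_l\mathbf{1}[h(k)=h(l)]+2\langle x,Z\rangle+\|Z\|_2^2.\]
Its three random parts have means $0,0,N$ and are uncorrelated, because $Z$ is symmetric and independent of $h$ and $s$. Their variances are at most $2F^2/b$, $8\sigma^2F=4FN/b$, and $20b\sigma^4=5N^2/b$, respectively.
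\end{proof}

\section{Signed Counting in the Sliding Window Model}\label{sec:counter}
In this section, we approximate $a(I)$ for a fixed sequence $a$ with entries in $\{-1,0,1\}$. Let $\clip(z)$ be the point of $[-\Delta,\Delta]$ closest to $z$. The procedure appears in Algorithm~\ref{alg:counter}, where $R_t$ is the content of the buffer and $o_t$ is its overflow.

\begin{algorithm}[!htb]
\caption{$\counter(\Delta)$, with integer queue capacity $K\ge2$}\label{alg:counter}
\begin{algorithmic}[1]
\Require Sequence $a_1,\ldots,a_T\in\{-1,0,1\}$, followed by a window parameter $W$
\Ensure Estimate $C$ of $a(I)$
\State $R_0\gets0$; create empty queues $Q^+,Q^-$; draw $A^+,A^-$ independently and uniformly from $[0,\Delta)$
\For{each $a_t$}
\State $R_t\gets\clip(R_{t-1}+a_t)$ and $o_t\gets R_{t-1}+a_t-R_t$
\For{$\star\in\{+,-\}$}
\State $A^\star\gets A^\star+\max\{\star o_t,0\}$
\While{$A^\star\ge\Delta$}
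\State $A^\star\gets A^\star-\Delta$; append $t$ to $Q^\star$, retaining only its $K$ newest entries
\EndWhile
\EndFor
\EndFor
\State \Return $C=\Delta\cdot\big(\#\{\text{entries of }Q^+\text{ in }I\}-\#\{\text{entries of }Q^-\text{ in }I\}\big)$
\end{algorithmic}
\end{algorithm}

Let $p^\pm=\sum_{t\in I}\max\{\pm o_t,0\}$ be the positive and negative overflow during the window. Just before the window begins, each $A^\pm$ has been shifted modulo $\Delta$ by an amount that depends only on $a$. The values $U^\pm=A^\pm/\Delta$ at that moment are therefore independent and uniform on $[0,1)$, and
\begin{equation}\label{eq:C}
C=\Delta\min\Big\{K,\Big\lfloor\frac{p^+}{\Delta}+U^+\Big\rfloor\Big\}-\Delta\min\Big\{K,\Big\lfloor\frac{p^-}{\Delta}+U^-\Big\rfloor\Big\}.
\end{equation}

We begin with the error of the counter.

\begin{lemma}[Accuracy of the counter]\label{lem:accurate}
If $V(a)\le K\Delta^2$, then $|C-a(I)|\le4\Delta$.
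\end{lemma}
\begin{proof}
Group the nonzero overflows in $I$ into maximal runs of equal sign. Let the $i$-th run have absolute total $\ell_i$ and end at time $t_i$, and put $t_0=T-W$. Then
\[a\big((t_{i-1},t_i]\big)=\pm\ell_i+R_{t_i}-R_{t_{i-1}}\qquad\text{and}\qquad R_{t_i}=\pm\Delta,\]
where both signs are the sign of the run. The absolute value of this sum is thus at least $\ell_1$ for $i=1$, and equals $\ell_i+2\Delta$ for $i\ge2$. Since $(\ell_i+2\Delta)^2\ge8\Delta\ell_i$, we get
\[p^++p^-=\sum_i\ell_i\le\sqrt{V(a)}+\frac{V(a)}{8\Delta}\le\Big(\sqrt K+\frac K8\Big)\Delta\le K\Delta.\]
So the minima in \eqref{eq:C} truncate nothing, and $C$ is within $2\Delta$ of $p^+-p^-$. Finally, $a(I)-(p^+-p^-)=R_T-R_{T-W}$, which lies in $[-2\Delta,2\Delta]$.
\end{proof}

The next lemma holds for all inputs, whether or not the counter is accurate on them.

\begin{lemma}[Sensitivity of the counter]\label{lem:stable}
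Let $\sigma\ge400\Delta$. On any two inputs $a,a'$ of the same length, the densities of $C+\Lap(\sigma)$ agree pointwise up to a factor of $\exp(1.01\|a-a'\|_1/\sigma)$.
\end{lemma}
\begin{proof}
Both $\clip(z)$ and $z-\clip(z)$ are nondecreasing in $z$. Hence $R_t-R'_t$ and $o_t-o'_t$ never have opposite signs, and
\[|R_t-R'_t|+|o_t-o'_t|=|(R_{t-1}+a_t)-(R'_{t-1}+a'_t)|\le|R_{t-1}-R'_{t-1}|+|a_t-a'_t|.\]
Summing over $t$ gives $\|o-o'\|_1\le\|a-a'\|_1$. Therefore the pair $(p^+,p^-)$ changes by at most $\|a-a'\|_1$ in $L_1$ distance.

By \eqref{eq:C}, the density of $C+\Lap(\sigma)$ at a fixed point is a continuous function $g(p^+,p^-)>0$. Fix $p^-$. For an integer $q$ and $\theta\in[0,1]$, the value $\lfloor q+\theta+U^+\rfloor$ is $q+1$ with probability $\theta$ and $q$ otherwise. So $g$ is affine in $p^+$ on $[q\Delta,(q+1)\Delta]$. Its values at the two endpoints are within a factor of $e^{\Delta/\sigma}$, because raising $p^+$ by $\Delta$ moves $C$ by at most $\Delta$. Inside the interval, it follows that
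\[\Big|\frac{\partial\log g}{\partial p^+}\Big|\le\frac{e^{\Delta/\sigma}-1}{\Delta}\le\frac{1.01}{\sigma}.\]
The same argument applies to $p^-$. Thus $\log g$ is $\frac{1.01}{\sigma}$-Lipschitz with respect to $L_1$ distance.
\end{proof}

\section{Private $L_2$-Heavy Hitters from One Sketch}\label{sec:hh}
In this section, we place the counters in the buckets of a \countsketch{} and prove Theorem~\ref{thm:main}. We set
\[b=\lceil5000/\alpha^2\rceil,\qquad H=\lfloor\log_2m\rfloor+1,\qquad K=10^{15}\,bH^2.\]
The constant in $K$ is not optimized. The complete procedure is Algorithm~\ref{alg:hh}, which does not need to know $\eps$.

\begin{algorithm}[!htb]
\caption{Private $L_2$-heavy hitters over a sliding window}\label{alg:hh}
\begin{algorithmic}[1]
\Require Stream of at most $m$ updates from $[n]$, parameters $\alpha$ and $c$, and finally $W$
\Ensure List $\calL$ with estimated frequencies
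\State Draw $r$ independent rows $(h_i,s_i)$ with $b$ buckets each
\State For each row, each bucket, and each power of two $\Delta\in\big[\frac{1}{1600\sqrt b},\frac{m}{\sqrt b}\big]$, run an independent $\counter(\Delta)$ on the input of the bucket
\State On receiving $W$, set $J\gets\lceil\log_{1024}W\rceil$
\For{each level $j=0,\ldots,J$}
\State $N_j\gets1024^j\,W/2$, \ $\sigma_j\gets\sqrt{N_j/(2b)}$, \ $\Delta_j\gets$ the power of two in $\big(\frac{\sigma_j}{800},\frac{\sigma_j}{400}\big]$
\State For each row $i$, form $y_{j,i}\in\mathbb{R}^b$ by adding independent $\Lap(\sigma_j)$ noise to the answers of its $b$ counters with parameter $\Delta_j$
\State $\widehat{L}_j\gets\median_i\|y_{j,i}\|_2$, and write $\widetilde{f}_{j,k}$ for $\median_i s_i(k)\,y_{j,i}[h_i(k)]$
\EndFor
\State Let $j^*$ be the largest $j\ge1$ with $\widehat{L}_j\ge2\sqrt{N_j}$, or $0$ if there is none
\State \Return all pairs $(k,\widetilde{f}_{j^*,k})$ with $k\in[n]$ and $\widetilde{f}_{j^*,k}\ge\frac{2\alpha}{3}\widehat{L}_{j^*}$
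\end{algorithmic}
\end{algorithm}

Note that $\sigma_j=32^j\sqrt{W}/(2\sqrt b)$ lies between $1/(2\sqrt b)$ and $16W/\sqrt b$. Hence every $\Delta_j$ is among the stored scales, and different levels use different counters.

To apply Lemma~\ref{lem:accurate}, we first bound the square variation of the inputs in one row.

\begin{lemma}[Buckets have small square variation]\label{lem:variation}
$\E\sum_{v\in[b]}V(a^v)\le2H^2F$.
\end{lemma}
\begin{proof}
Call the intervals $(q2^d,(q+1)2^d]$ with integers $q\ge0$ and $0\le d<H$ \emph{dyadic}. Every subinterval of $I$ is a disjoint union of at most $2H$ dyadic intervals, and disjoint subintervals use different ones. By Cauchy--Schwarz,
\[V(a^v)\le2H\sum_{\text{dyadic }D\subseteq I}a^v(D)^2.\]
Let $f^D$ be the frequency vector of the updates in $D$. Pairwise independence of the signs gives $\E\sum_va^v(D)^2=\|f^D\|_2^2$. The dyadic intervals of any one length are disjoint and frequencies are nonnegative, so these intervals contribute at most $\|f\|_2^2=F$ in total. There are $H$ lengths.
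\end{proof}

It follows that every level that is not too fine behaves like an ordinary noisy \countsketch{}.

\begin{lemma}[Estimates at one level]\label{lem:level}
Suppose $N_j\ge F/5000$. Put $G=F+N_j$ and fix $k\in[n]$. Each of the following holds with probability at least $1-e^{-r}$:
\[\text{(a)}\quad0.9\sqrt G\le\widehat{L}_j\le1.1\sqrt G,\qquad\qquad\text{(b)}\quad|\widetilde{f}_{j,k}-f_k|\le0.08\,\alpha\sqrt G.\]
\end{lemma}
\begin{proof}
Consider one row, and write its noisy vector as $x+Z+w$. Here $x$ and $Z$ are as in Fact~\ref{fact:row}, and $w$ collects the errors of the counters. We have $\Delta_j^2\ge F/(6.4\cdot10^9\,b)$, so $K\Delta_j^2\ge10^4\cdot2H^2F$. By Lemma~\ref{lem:variation} and Markov's inequality, Lemma~\ref{lem:accurate} applies to all buckets of the row except with probability $10^{-4}$. When it does,
\[\|w\|_\infty\le\sigma_j/100\le10^{-4}\alpha\sqrt G\qquad\text{and}\qquad\|w\|_2\le\sqrt b\,\sigma_j/100\le0.008\sqrt G.\]
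By Fact~\ref{fact:row} and Chebyshev's inequality, each of
\[\big|\|x+Z\|_2^2-G\big|\le0.174\,G\qquad\text{and}\qquad\big|s(k)(x+Z)_{h(k)}-f_k\big|\le0.078\,\alpha\sqrt G\]
fails with probability at most $0.0331$. By the triangle inequality, the estimate from this row violates (a) with probability at most $0.0332<1/30$, and likewise for (b). A median violates its bound only if at least $r/2$ of the independent rows do. This has probability at most $2^r30^{-r/2}\le e^{-r}$.
\end{proof}

Next, we show that the algorithm selects a good level and hence a correct list.

\begin{lemma}[Correctness]\label{lem:correct}
With probability at least $1-m^{-c}$, the output of Algorithm~\ref{alg:hh} satisfies parts 2 and 3 of Theorem~\ref{thm:main}.
\end{lemma}
\begin{proof}
There are $J+1\le m$ levels, and at most two of them satisfy $F/5000\le N_j\le F/2$. Assume that (a) holds at every level with $N_j\ge F/5000$, and that (b) holds for every item at every level with $F/5000\le N_j\le F/2$. By Lemma~\ref{lem:level}, this fails with probability at most $(m+2n)e^{-r}\le m^{-c}$.

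Let $j_0$ be the first level with $N_{j_0}\ge F/5000$. It exists because $N_J\ge W^2/2\ge F/2$. If $j_0\ge1$, then $N_{j_0}<1024F/5000<F/4$, so (a) gives $\widehat{L}_{j_0}^2\ge0.81\cdot5N_{j_0}>4N_{j_0}$. Thus $j^*\ge j_0$ in every case. If $j^*\ge1$, then $4N_{j^*}\le\widehat{L}_{j^*}^2\le1.21(F+N_{j^*})$, so $N_{j^*}\le F/2$. If $j^*=0$, then $N_{j^*}=W/2\le F/2$ as well.

So (a) and (b) both hold at level $j^*$, with $L_2(f)\le\sqrt G\le1.225\,L_2(f)$. By (b), every frequency is estimated with error less than $0.1\,\alpha L_2(f)$. By (a), the threshold $\frac{2\alpha}{3}\widehat{L}_{j^*}$ lies between $0.6\,\alpha L_2(f)$ and $0.9\,\alpha L_2(f)$. Hence items with $f_k\ge\alpha L_2(f)$ are reported, and items with $f_k\le\frac\alpha2L_2(f)$ are not.
\end{proof}

Privacy is a direct consequence of Lemma~\ref{lem:stable}.

\begin{lemma}[Privacy]\label{lem:private}
Algorithm~\ref{alg:hh} is $\big(\frac{300r}{\alpha\sqrt W},0\big)$-differentially private.
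\end{lemma}
\begin{proof}
Fix the hash functions. The entries of all the vectors $y_{j,i}$ are then independent, and the output is a function of them. Replacing one update changes the bucket inputs of each row by at most $2$ in total $L_1$ distance. By Lemma~\ref{lem:stable} and $b\le5001/\alpha^2$, the logarithm of the joint density of the entries changes by at most
\[\sum_{j=0}^J\frac{1.01\cdot2r}{\sigma_j}\le2.02\,r\cdot\frac{32}{31}\cdot\frac{2\sqrt b}{\sqrt W}\le\frac{300r}{\alpha\sqrt W}.\qedhere\]
\end{proof}

It remains to count the resources.

\thmmain*
\begin{proof}
Parts 1--3 are Lemmas~\ref{lem:private} and~\ref{lem:correct}. For part 4, note that $r=\calO(\log m)$ and that there are $\calO(\log m)$ scales, hence $\calO(b\log^2m)$ counters. Each stores at most $2K$ timestamps, in $\calO(b\log^3m)$ bits, together with the current $R_t$ and $A^\pm$. These three numbers take $\calO(1)$ words: since $\Delta$ is a power of two, $\Delta$, $R_t$, and $o_t$ are multiples of $\min\{1,\Delta\}$, and rounding $A^\pm$ down to such a multiple affects no comparison. The total is $\calO(b^2\log^5m)=\calO(\alpha^{-4}\log^5m)$ bits. This also covers the hash functions and the query, which stores the vectors $y_{j,i}$ and outputs $\calL$ while scanning $[n]$.

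A zero input leaves a counter unchanged, so an update touches one counter for each row and scale. Since $|o_t|\le1$, that counter spends $\calO(1+1/\Delta)$ operations. Summing over rows and scales gives $\calO(r(\log m+\sqrt b))=\calO(\log^2m+\alpha^{-1}\log m)$ operations per update.
\end{proof}

\appendix
\section{Necessity of the Condition on $\eps$}\label{app:lower}
The following standard group privacy argument applies to algorithms with any amount of space.

\begin{lemma}
Fix $\alpha\in(0,\frac12]$ and $c>1$, and let $n=W=m$ be sufficiently large. If an $(\eps,m^{-c})$-differentially private algorithm satisfies part 2 of Theorem~\ref{thm:main}, then $\eps\ge\frac{(c-1)\log m}{3\alpha\sqrt W}$.
\end{lemma}
\begin{proof}
Put $\delta=m^{-c}$ and $q=\lceil2\alpha\sqrt m\rceil\le3\alpha\sqrt m$. On a stream that lists each item once, $f_1=1\le\frac\alpha2\sqrt m$, so item $1$ is reported with probability at most $\delta$. Now replace $q-1$ of the other updates by item $1$. Then $f_1=q$ and $\alpha^2F\le\alpha^2(q^2+m)\le q^2$, so item $1$ is reported with probability at least $1-\delta$. Applying the privacy inequality once for each replacement gives $1-\delta\le(q+1)e^{q\eps}\delta$. For large $m$, this implies $e^{q\eps}\ge m^{c-1}$.
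\end{proof}

When $(c-1)\alpha^2>3000$, this lower bound exceeds $\frac{1000\log m}{\alpha^3\sqrt W}$, so the constant in the hypothesis of \cite{BLMZ23} cannot be independent of $c$. For $c\ge2$, it matches the condition of Theorem~\ref{thm:main} up to an absolute constant.

\end{document}
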